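\documentclass[reqno,11pt]{amsart}

\usepackage{amsmath,amsfonts,amssymb,amsthm}

\allowdisplaybreaks \numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\qq}{\mathfrak{q}}

\begin{document}

\title[Minimal surfaces omitting two normal directions]{Complete minimal surfaces of finite total curvature omitting two normal directions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A complete orientable minimal surface of finite total curvature in $\R^3$ is conformally a compact Riemann surface of genus $g$ with $n$ punctures.
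In 1994 Miyaoka and Sato found such surfaces with a Gauss map omitting two values, for most pairs $(g,n)$.
We settle the remaining cases: the pairs which occur are exactly those with $n\geq 2$.
The main step is the construction of tori with two ends.
We also prove that every compact Riemann surface, suitably punctured, carries such a minimal immersion, and that the two omitted values can be prescribed.
Finally, we characterize the punctured Riemann surfaces on which the Gauss map of a complete minimal immersion of finite total curvature can fail to be surjective.
\end{abstract}

\maketitle

\section{Introduction}\label{section INTRODUCTION}

The value distribution of the Gauss map links the global geometry of minimal surfaces with the function theory of algebraic curves.
Following \cite{KKM}, we call \emph{algebraic minimal surface} a complete conformal minimal immersion $X\colon M\longrightarrow \R^3$ of finite total curvature, where $M$ is a connected Riemann surface.
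We always assume that $X$ is non-flat, and branch points are not allowed.
By theorems of Huber and Osserman, $M$ is the complement of $n\geq 1$ points, the \emph{ends}, in a compact Riemann surface $C$, and the Gauss map $M\longrightarrow S^2\cong\PP^1$ extends holomorphically to $C$ (see \cite[\S 9]{Os2}).
If $C$ has genus $g$, we say that $X$ has \emph{type} $(g,n)$.

The Gauss map of a complete non-flat minimal surface omits at most four values \cite{Fu}, and at most three in the algebraic case \cite{Os1}.
It is conjectured that the sharp bound for algebraic minimal surfaces is two, as for the catenoid (see \cite{KKM,KW,Ma}).
We do not decide this conjecture.
Our subject is the corresponding existence problem: which surfaces omit two values?

The problem was studied by Miyaoka and Sato \cite{MS}.
They obtained algebraic minimal surfaces omitting two values in the types
\begin{equation*}
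(0,n)\ \textrm{with}\ n\geq 2,\qquad (1,n)\ \textrm{with}\ n\geq 3,\qquad (g,n)\ \textrm{with}\ g\geq 2,\ n\geq 4,
\end{equation*}
by constructing examples of genus zero and applying the covering method of Klotz and Sario \cite{KS}.
They also found tori with four ends by generalizing Costa's surface (see \cite[Section 2 and Remark 4.2]{KKM} for an account).
This is still the result quoted in recent work \cite{Ma}, and it leaves out the types $(g,2)$ with $g\geq 1$ and $(g,3)$ with $g\geq 2$.
We complete the list.

\begin{theorem}\label{theorem TYPES}
Let $g\geq 0$ and $n\geq 1$.
There exists an algebraic minimal surface of type $(g,n)$ whose Gauss map omits exactly two values if and only if $n\geq 2$.
\end{theorem}

The two missing series are of a different nature.
The types $(g,3)$ can be reached by a suitable choice of coverings of the three-ended sphere of \cite{MS}.
In Example \ref{example THREE ENDS} we also realize them by surfaces which are \emph{primitive}, that is, which do not factor through a covering of degree greater than one.
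On the contrary, a surface of positive genus with two punctures does not cover any punctured sphere, so a new surface is needed.
Two-ended surfaces of positive genus are known to exist (see e.g. \cite{FS}), but here all the zeros and poles of the Weierstrass data have to sit at the two ends.
We solve the period problem under this constraint on the twice punctured tori
\begin{equation}\label{equation TORI}
M_x:=\left\{(t,y)\in\C^2\ \left|\ y^2=t(t^2-2xt+1),\ t\neq 0\right.\right\},\qquad -1<x<1.
\end{equation}

\begin{theorem}\label{theorem TORI}
For a dense set of values $x\in(-1,1)$, there exists a primitive algebraic minimal surface $M_x\longrightarrow\R^3$ whose Gauss map omits exactly two values.
For some $x\in(0,\sqrt{3}/2)$ there is such a surface of total curvature $-16\pi$.
\end{theorem}

\smallskip
One can ask next for the conformal structures which occur.
If nothing is required of the Gauss map, every compact Riemann surface underlies an algebraic minimal surface \cite{GK}, and even the ends can be prescribed \cite{Pi}.
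If instead the total curvature is allowed to be infinite, Alarc\'on, Fern\'andez and L\'opez \cite{AFL} proved that every open Riemann surface has a complete minimal immersion omitting two values.
We show that the compact Riemann surface remains arbitrary when both conditions are imposed.

\begin{theorem}\label{theorem CONFORMAL}
Let $C$ be a compact Riemann surface, let $F\subset C$ be a finite set, and let $v_1,v_2\in S^2$ be distinct points.
Then there exist a finite set $E\subset C$ containing $F$ and an algebraic minimal surface $X\colon C\smallsetminus E\longrightarrow\R^3$ with vanishing flux, whose Gauss image is $S^2\smallsetminus\{v_1,v_2\}$.

If $v_1,v_2$ are the points $(0,0,\pm1)$, the third coordinate of $X$ can be taken to be the real part of any given non-constant meromorphic function on $C$.
\end{theorem}

These immersions are coverings of surfaces of genus zero, just as our examples of type $(g,2)$ with $g\geq2$ are coverings of tori.
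The point of the proof is to find a sphere omitting two values whose ends include an arbitrary finite set.
For this we use the polynomials of Burchnall and Chaundy \cite{BC}, which Adler and Moser \cite{AM} related to the rational solutions of the Korteweg--de Vries equation.
They move in families of arbitrarily large dimension, and we prescribe the ends by cutting the projective closure of such a family with hyperplanes.
The link between that equation and minimal surfaces with parallel planar ends is central in the work of Meeks, P\'erez and Ros \cite{MPR}; see also \cite{TY} for planar ends created by iterated Darboux transformations.

It is not possible to require $E=F$ in Theorem \ref{theorem CONFORMAL}.
A single omitted value already restricts the position of the ends, and in this case we determine the restriction exactly.

\begin{theorem}\label{theorem ONE VALUE}
Let $C$ be a compact Riemann surface and let $E\subset C$ be a non-empty finite set.
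The following are equivalent:
\begin{itemize}
  \item[(i)] some algebraic minimal surface $C\smallsetminus E\longrightarrow\R^3$ has non-surjective Gauss map;
  \item[(ii)] some algebraic minimal surface $C\smallsetminus E\longrightarrow\R^3$ omits exactly one value;
  \item[(iii)] $C$ has a canonical divisor, not necessarily effective, with support contained in $E$.
\end{itemize}
\end{theorem}

For a single end $p$, condition (iii) says that the divisor $(2g-2)p$ is canonical, that is, $p$ is a subcanonical point of $C$.

\smallskip
Section \ref{section PRELIMINARIES} contains a criterion for solving the period problem, together with the facts on coverings and on Burchnall--Chaundy polynomials that we need.
Section \ref{section EXAMPLES} presents the explicit examples.
In Section \ref{section TWO ENDS} we study the tori (\ref{equation TORI}) and prove Theorems \ref{theorem TORI} and \ref{theorem TYPES}.
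Theorems \ref{theorem CONFORMAL} and \ref{theorem ONE VALUE} are proved in Section \ref{section CONFORMAL TYPES}.

\section{Preliminaries}\label{section PRELIMINARIES}

We collect here the three tools used in our constructions.

\subsection*{Notation}

Throughout, $C$ is a compact connected Riemann surface, $E\subset C$ is a non-empty finite set, and $M:=C\smallsetminus E$.
We write $w\cdot w:=w_1^2+w_2^2+w_3^2$ for $w\in\C^3$, and we also use the non-degenerate quadratic form
\begin{equation*}
\qq(\xi_0,\xi_1,\xi_2):=\xi_0\xi_2-\xi_1^2.
\end{equation*}

\subsection{Weierstrass data}\label{subsection WEIERSTRASS DATA}

We recall the Weierstrass representation (see \cite[\S\S 8--9]{Os2}).
Let $\Phi=(\phi_1,\phi_2,\phi_3)$ be a triple of meromorphic $1$-forms on $C$, holomorphic and without common zeros on $M$, such that $\Phi\cdot\Phi=0$.
Assume that $\Phi$ has a pole at each point of $E$, and that its periods on $M$ lie in $i\R^3$.
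Then $X=\mathrm{Re}\int\Phi$ is a complete conformal minimal immersion of $M$.
Its Gauss map is the map $[\Phi]$ to the conic $\{w\cdot w=0\}\subset\PP^2$, which is identified with $S^2$ by the stereographic coordinate $w_3/(w_1-iw_2)$.
The total curvature is $-4\pi\deg[\Phi]$, and the flux vanishes when all the periods of $\Phi$ do.
Every algebraic minimal surface arises in this way.

It is convenient to postpone the choice of Euclidean coordinates.
By a \emph{datum} on $M$ we mean a pair $(z,\omega)$, where $z$ is a non-constant meromorphic function and $\omega$ is a meromorphic $1$-form on $C$, such that the triple
\begin{equation*}
\Psi:=(\omega,\,z\omega,\,z^2\omega)
\end{equation*}
is holomorphic and nowhere zero on $M$, and has a pole at each point of $E$.
Its \emph{period space} is the real vector space
\begin{equation*}
\Pi:=\left\{\left.\int_\gamma\Psi\ \right|\ \gamma\in H_1(M,\R)\right\}\subset\C^3.
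\end{equation*}
The next lemma rests on the classical idea of Goursat \cite{Go} of moving a null curve by complex orthogonal transformations.

\begin{lemma}\label{lemma PERIODS}
Let $(z,\omega)$ be a datum on $M$ such that $\qq$ is real-valued and definite on $\Pi$.
Then there is an algebraic minimal surface $X\colon M\longrightarrow\R^3$ with Gauss map $\ell\circ z$, for some isomorphism $\ell\colon\PP^1\longrightarrow S^2$.
If $\Pi=0$, then $X$ has vanishing flux and $\ell$ can be chosen arbitrarily.
\end{lemma}
\begin{proof}
Choose $\varepsilon=\pm1$ so that $\varepsilon\qq$ is positive definite on $\Pi$, and take an orthonormal basis $e_1,\dots,e_r$ of $\Pi$.
These vectors are orthonormal also for the complex bilinear form associated to $\varepsilon\qq$.
Hence they are independent over $\C$, and they extend to an orthonormal basis $e_1,e_2,e_3$ of $(\C^3,\varepsilon\qq)$.
Let $L$ be the complex linear map sending $e_k$ to $i$ times the $k$-th standard basis vector.
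Then $L\xi\cdot L\xi=-\varepsilon\qq(\xi)$ and $L(\Pi)\subset i\R^3$.
As $\qq(\Psi)=0$, the triple $\Phi:=L\Psi$ defines an algebraic minimal surface, with $\ell(\zeta)=[L(1,\zeta,\zeta^2)]$.
If $\Pi=0$, we can compose $L$ with any element of $\mathrm{SO}(3,\C)$, and this group induces all the automorphisms of the conic.
\end{proof}

\begin{remark}\label{remark TWO VALUES}
If the set of zeros and poles of $z$ is exactly $E$, then $z(M)=\C^*$.
In this case the surface of Lemma \ref{lemma PERIODS} omits exactly two values, namely $\ell(0)$ and $\ell(\infty)$.
\end{remark}

\subsection{Coverings}\label{subsection COVERINGS}

Let $X\colon M\longrightarrow\R^3$ be an algebraic minimal surface and let $\pi\colon \widehat{M}\longrightarrow M$ be a connected unramified covering of finite degree.
Then $X\circ\pi$ is an algebraic minimal surface with the same Gauss image (cf. \cite{KS}).
Surfaces which do not arise in this way can be recognized as follows.

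\begin{lemma}\label{lemma PRIMITIVE}
In the setting of Lemma \ref{lemma PERIODS}, assume that $z$ and $\omega/dz$ generate the field of meromorphic functions of $C$.
Then $X$ is primitive.
\end{lemma}
\begin{proof}
Suppose that $X=X'\circ\pi$ for a covering $\pi\colon M\longrightarrow M'$.
Then $X'$ is an algebraic minimal surface and $\pi$ has finite degree, so $\pi$ extends to a holomorphic map $C\longrightarrow C'$ between the compactifications.
The components of $\Phi$, and hence those of $\Psi$, are pulled back from $C'$.
So are $z$ and $\omega/dz$, which forces $\deg\pi=1$.
\end{proof}

\subsection{Burchnall--Chaundy polynomials}\label{subsection POLYNOMIALS}

For $P,Q\in\C[t]$ we set
\begin{equation*}
B(P,Q):=P''Q-2P'Q'+PQ''.
\end{equation*}
Let $d_k:=k(k+1)/2$.
For $k\geq 1$, let $\mathcal{A}_k$ be the locally closed algebraic set of pairs $(P,Q)$ of monic polynomials of degrees $d_k$ and $d_{k-1}$, such that $B(P,Q)=0$ and $PQ$ has only simple zeros.
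The following facts are due to Burchnall--Chaundy and Adler--Moser \cite{BC,AM}.
We include the short proof.

\begin{lemma}\label{lemma POLYNOMIALS}
Let $k\geq1$.
\begin{itemize}
  \item[(i)] If $(P,Q)\in\mathcal{A}_k$, the forms $(P/Q)^{2}dt$ and $(Q/P)^{2}dt$ have no residues.
  \item[(ii)] The projection $(P,Q)\longmapsto P$ is injective on $\mathcal{A}_k$, and $\dim\mathcal{A}_k\geq k$.
\end{itemize}
\end{lemma}
\begin{proof}
At a zero $s$ of $Q$ we have
\begin{equation*}
\frac{P}{Q}=\frac{P(s)}{Q'(s)}\left(\frac{1}{t-s}+\frac{P'(s)}{P(s)}-\frac{Q''(s)}{2Q'(s)}+O(t-s)\right).
\end{equation*}
The constant term vanishes because $B(P,Q)(s)=0$, so $(P/Q)^2dt$ has no residue at $s$.
Since $B$ is symmetric, (i) follows.

By (i), the function $(2k+1)P^2/Q^2$ has a rational primitive $R/Q$, where $R$ is a monic polynomial of degree $d_{k-1}+2k+1=d_{k+1}$.
Thus $R'Q-RQ'=(2k+1)P^2$.
In particular $R$ and $Q$ are coprime, and
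\begin{equation*}
Q\,B(R,P)-R\,B(Q,P)=P\,(R'Q-RQ')'-2P'\,(R'Q-RQ')=0.
\end{equation*}
Therefore $Q$ and $R$ form a basis of the solutions of the second order linear equation $B(\,\cdot\,,P)=0$.
As $\deg R>\deg Q$, the polynomial $Q$ is the only monic solution of degree $d_{k-1}$, which proves injectivity.

For all but finitely many $c\in\C$, the polynomial $R+cQ$ has simple zeros and is coprime with $P$, so that $(R+cQ,P)\in\mathcal{A}_{k+1}$.
Hence the second projection of $\mathcal{A}_{k+1}$ has positive dimensional fibres over the image of the first projection of $\mathcal{A}_k$.
This gives $\dim\mathcal{A}_{k+1}\geq\dim\mathcal{A}_k+1$.
Since $\mathcal{A}_1=\{(t+c,1)\,|\,c\in\C\}$, assertion (ii) follows by induction.
\end{proof}

\section{Examples}\label{section EXAMPLES}

We start with two known surfaces of genus zero, written as data in the sense of Section \ref{subsection WEIERSTRASS DATA}.
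Then we construct primitive surfaces with three ends in every positive genus.
In each case Remark \ref{remark TWO VALUES} applies, so exactly two values are omitted.

\begin{example}[$g=0$ and $n=2$]\label{example CATENOID}
On $M=\C^*$ take $z=t$ and $\omega=dt/t^2$.
The period space is spanned by $(0,2\pi i,0)$, and we obtain the catenoid.
\end{example}

\begin{example}[$g=0$ and $n=3$]\label{example MIYAOKA SATO}
On $M=\PP^1\smallsetminus\{i,-i,\infty\}$ take $z=t^2+1$ and $\omega=dt/(t^2+1)^2$.
The periods of $\Psi$ around $\pm i$ are $\pm(\pi/2,\pi,0)$, and $\qq$ takes the value $-\pi^2$ on them.
So Lemma \ref{lemma PERIODS} applies.
This is the example of Miyaoka and Sato \cite[Proposition 3.1]{MS}.
\end{example}

\begin{example}[$g\geq1$ and $n=3$]\label{example THREE ENDS}
Let $N:=2g+1$ and let $C$ be the curve of genus $g$ given by $y^2=1-t^N$.
Let $E$ consist of the two points over $t=0$ and the point at infinity.
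The form $dt/y$ has neither zeros nor poles on the affine curve, so
\begin{equation*}
z:=t^{N+1},\qquad \omega:=\frac{dt}{t^2y}
\end{equation*}
is a datum on $M$.
We have
\begin{equation*}
\omega=\left(1-\frac{N}{2}\right)\frac{t^{N-2}dt}{y}-d\left(\frac{y}{t}\right),\qquad z\omega=-\frac{2}{N}\,dy,\qquad z^2\omega=\frac{t^{2N}dt}{y}.
\end{equation*}
For $m\geq0$ the form $t^m dt/y$ has at most one pole, hence no residue.
So the periods of $\Psi$ depend only on homology classes in $C$.
Let $\rho:=e^{2\pi i/N}$.
The space $H_1(C,\R)$ is spanned by the cycles $\delta_1,\dots,\delta_{N-1}$, where $\delta_k$ is the double cover of the broken line joining $1$, $0$ and $\rho^k$.
With a suitable orientation,
\begin{equation*}
\int_{\delta_k}\frac{t^m dt}{y}=2\left(\rho^{k(m+1)}-1\right)\int_0^1\frac{s^m\,ds}{\sqrt{1-s^N}}.
\end{equation*}
Taking $m=N-2$ and $m=2N$, we see that every vector of $\Pi$ has the form $(c_0\overline{w},0,c_2w)$ with $w\in\C$, for two fixed non-zero real numbers $c_0,c_2$.
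On such a vector $\qq=c_0c_2|w|^2$, so Lemma \ref{lemma PERIODS} applies.

The resulting surface is primitive.
Indeed, the field $K$ generated by $z$ and $\omega/dz$ contains $ty$, and hence also $(ty)^2=t^2-zt$.
If $t\notin K$, then $t$ is quadratic over $K$ with conjugate $z-t$.
This gives $(z-t)^{N+1}=z$, which is false by comparing degrees in $t$.
Thus $t,y\in K$, and we conclude by Lemma \ref{lemma PRIMITIVE}.
\end{example}

\section{Surfaces with two ends}\label{section TWO ENDS}

In this section we reduce the period problem on the tori (\ref{equation TORI}) to one real equation.
We then solve it, and deduce Theorems \ref{theorem TORI} and \ref{theorem TYPES}.

Write $x=\cos\varphi$ with $0<\varphi<\pi$.
Let $C_x$ be the elliptic curve obtained by adding to $M_x$ the point $p=(0,0)$ and the point $q$ at infinity.
The function $t$ has divisor $2p-2q$, and the form $dt/y$ has neither zeros nor poles.
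For $m\in\Z$ we set $\omega_m:=t^m dt/y$.
This form has at most one pole, so it has no residue and its periods are defined on $H_1(C_x,\R)$.

The branch values $e^{\pm i\varphi}$ of $t$ cut the unit circle into two arcs.
Let $\alpha$ and $\beta$ be the cycles lying over the arcs through $1$ and $-1$, respectively.
For $t=e^{i\theta}$ we have $y^2=t^2(2\cos\theta-2\cos\varphi)$.
Hence, with suitable orientations,
\begin{equation}\label{equation PERIODS}
\int_\alpha\omega_m=4i\,a_m\qquad\textrm{and}\qquad\int_\beta\omega_m=4\,b_m
\end{equation}
for all $m\in\Z$, where
\begin{equation*}
a_m:=\int_0^\varphi\frac{\cos m\theta\,d\theta}{\sqrt{2\cos\theta-2\cos\varphi}},\qquad
b_m:=\int_\varphi^\pi\frac{\cos m\theta\,d\theta}{\sqrt{2\cos\varphi-2\cos\theta}}.
\end{equation*}
These are continuous real functions of $\varphi$, and they satisfy $a_{-m}=a_m$ and $b_{-m}=b_m$.
Since $a_0,b_0>0$, the two periods of $\omega_0$ are independent over $\R$.
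So $\alpha,\beta$ is a basis of $H_1(C_x,\R)$.

For $j\geq1$ we define
\begin{equation*}
F_j(\varphi):=a_j\,(b_{3j}-b_j)+b_j\,(a_{3j}-a_j).
\end{equation*}

\begin{proposition}\label{proposition REDUCTION}
Assume that $j\geq 1$ and $\varphi\in(0,\pi)$ satisfy
\begin{equation}\label{equation CONDITIONS}
F_j(\varphi)=0,\qquad a_jb_j\neq0,\qquad (a_{3j},b_{3j})\neq(a_j,b_j).
\end{equation}
Then there is a primitive algebraic minimal surface $M_x\longrightarrow\R^3$ of total curvature $-16\pi j$ which omits exactly two values.
\end{proposition}
\begin{proof}
Set $z:=t^{2j}$ and $\omega:=\omega_{-j}$, so that $\Psi=(\omega_{-j},\omega_j,\omega_{3j})$.
This triple is holomorphic and nowhere zero on $M_x$, and it has poles at $p$ and at $q$.
So $(z,\omega)$ is a datum.
By (\ref{equation PERIODS}), the first two components of $\Psi$ have the same periods, and this makes $\qq$ split on the period space.
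Namely, for $\gamma=\frac14(u\alpha+v\beta)$ with $u,v\in\R$,
\begin{align*}
\qq\left(\int_\gamma\Psi\right)&=\int_\gamma\omega_j\cdot\int_\gamma(\omega_{3j}-\omega_j)\\
&=\big(ia_ju+b_jv\big)\big(i(a_{3j}-a_j)u+(b_{3j}-b_j)v\big).
\end{align*}
Conditions (\ref{equation CONDITIONS}) give $(a_{3j}-a_j,\,b_{3j}-b_j)=\mu\,(-a_j,\,b_j)$ for some real $\mu\neq0$.
Thus
\begin{equation*}
\qq\left(\int_\gamma\Psi\right)=\mu\left(a_j^2u^2+b_j^2v^2\right),
\end{equation*}
which is real and definite.
Lemma \ref{lemma PERIODS} and Remark \ref{remark TWO VALUES} provide a surface omitting exactly two values.
Its total curvature is $-16\pi j$, as $\deg z=4j$.

The field $K$ generated by $z$ and $\omega/dz$ contains $t^{j-1}y$, whose square is $z\,(t+t^{-1}-2x)$.
So $t+t^{-1}\in K$.
If $t\notin K$, its conjugate over $K$ is $t^{-1}$, and then $z\in K$ gives $t^{2j}=t^{-2j}$, which is absurd.
Hence $t,y\in K$, and the surface is primitive by Lemma \ref{lemma PRIMITIVE}.
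\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem TORI}]
By Proposition \ref{proposition REDUCTION}, it suffices to prove the two claims below.

\begin{claim}\label{claim j=1}
Conditions (\ref{equation CONDITIONS}) hold for $j=1$ and some $x\in(0,\sqrt3/2)$.
\end{claim}
\begin{proof}[Proof of Claim \ref{claim j=1}]
The equation of the curve gives
\begin{equation*}
d\left(t^{m-1}y\right)=\left(m+\tfrac12\right)\omega_{m+1}-2mx\,\omega_m+\left(m-\tfrac12\right)\omega_{m-1}.
\end{equation*}
Modulo exact forms we then have $3\omega_2\equiv4x\omega_1-\omega_0$ and $5\omega_3\equiv8x\omega_2-3\omega_1$.
Therefore
\begin{equation}\label{equation RECURRENCE}
\omega_3-\omega_1\equiv\frac{8}{15}\left((4x^2-3)\,\omega_1-x\,\omega_0\right).
\end{equation}
Let $a:=a_1/a_0$ and $b:=b_1/b_0$.
These are weighted averages of $\cos\theta$ over $(0,\varphi)$ and $(\varphi,\pi)$, so $a>x>b$.
By (\ref{equation RECURRENCE}) we have $F_1=\frac{8}{15}\,a_0b_0\,f$, where
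\begin{equation*}
f(x):=2(4x^2-3)\,ab-x\,(a+b).
\end{equation*}

At $x=0$ we get $f=-6ab>0$.
At $x=\sqrt3/2$, that is $\varphi=\pi/6$, we get $f=-x(a+b)$.
Both $\cos\theta$ and the weight $(2\cos\varphi-2\cos\theta)^{-1/2}$ decrease on $(\pi/6,\pi)$.
By Chebyshev's integral inequality, $b$ is at least the unweighted average of $\cos\theta$ on this interval, which is $-3/(5\pi)$.
Since $a>\sqrt3/2$, we obtain $f(\sqrt3/2)<0$.

So $f$ vanishes at some $x\in(0,\sqrt3/2)$.
At this point $a>x>0$.
Moreover $b\neq0$, because $b=0$ would give $f=-xa<0$.
Finally, (\ref{equation RECURRENCE}) shows that $a_3-a_1=\frac{8}{15}a_0\left((4x^2-3)a-x\right)<0$.
\end{proof}

\begin{claim}\label{claim j large}
Let $J\subset(0,\pi)$ be a compact interval of positive length.
For every large enough $j$, conditions (\ref{equation CONDITIONS}) hold at some $\varphi\in J$.
\end{claim}
\begin{proof}[Proof of Claim \ref{claim j large}]
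We use two classical formulas for the Legendre functions $P_\nu$ (see \cite[Chapter 7]{Le}).
The Mehler--Dirichlet formula states that $a_m=\frac{\pi}{2}P_{m-1/2}(\cos\varphi)$.
Laplace's formula states that
\begin{equation*}
P_\nu(\cos\varphi)=\sqrt{\frac{2}{\pi\nu\sin\varphi}}\,\cos\left(\left(\nu+\tfrac12\right)\varphi-\tfrac{\pi}{4}\right)+O\left(\nu^{-3/2}\right)
\end{equation*}
as $\nu\to+\infty$, uniformly on compact subsets of $(0,\pi)$.
Since $b_m(\varphi)=(-1)^m a_m(\pi-\varphi)$, we obtain, uniformly on $J$,
\begin{equation}\label{equation ASYMPTOTICS}
(a_m,b_m)=\sqrt{\frac{\pi}{2m\sin\varphi}}\,\Big(\cos\left(m\varphi-\tfrac{\pi}{4}\right),\ \cos\left(m\varphi+\tfrac{\pi}{4}\right)\Big)+O\left(m^{-3/2}\right).
\end{equation}
Setting $\kappa:=\pi/(2j\sin\varphi)$, it follows that
\begin{align*}
2a_jb_j&=\kappa\left(\cos2j\varphi+O(1/j)\right),\\
F_j&=\kappa\left(\frac{\cos4j\varphi}{\sqrt3}-\cos2j\varphi+O(1/j)\right).
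\end{align*}

For large $j$, the interval $J$ contains two consecutive multiples of $\pi/(2j)$.
At these points the leading term of $F_j/\kappa$ takes the values $1/\sqrt3\pm1$, of opposite signs.
Hence $F_j$ has a zero $\varphi\in J$.
There the number $c:=\cos2j\varphi$ satisfies $2c^2-\sqrt3\,c-1=O(1/j)$.
So $|c|>1/4$ when $j$ is large, and then $a_jb_j\neq0$.
Finally, by (\ref{equation ASYMPTOTICS}) the vectors $(a_j,b_j)$ and $(a_{3j},b_{3j})$ have squared lengths $\kappa\,(1+O(1/j))$ and $\kappa\,(1/3+O(1/j))$, so they are distinct.
\end{proof}

Claim \ref{claim j large} gives the density assertion, and Claim \ref{claim j=1} gives the surface of total curvature $-16\pi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem TYPES}]
The extended Gauss map is surjective on $C$, so each omitted value is attained at an end.
Thus $n\geq2$ is necessary.

Let $n=2$.
For $g=0$ we take the catenoid.
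For $g\geq1$ we start from a torus $M_x$ given by Theorem \ref{theorem TORI}.
A small loop around $p$ is part of a basis of $H_1(M_x,\Z)$, so there is a homomorphism $H_1(M_x,\Z)\longrightarrow\Z/g\Z$ sending the loops around $p$ and $q$ to $1$ and $-1$.
The associated cyclic covering is connected, has two punctures, and has Euler characteristic $-2g$.
Hence its genus is $g$, and we conclude by Section \ref{subsection COVERINGS}.

Let $n\geq3$ and $D:=2g-2+n$.
We consider the covering of degree $D$ of the thrice punctured sphere with monodromy
\begin{equation*}
\sigma:=(1\ 2\ \dots\ D),\qquad\tau:=(1\ 2\ \dots\ 2g+1),\qquad(\sigma\tau)^{-1}
\end{equation*}
around the punctures.
It is connected because $\sigma$ is a $D$-cycle.
The permutation $\tau$ has $D-2g=n-2$ cycles, fixed points included.
The permutation $\sigma\tau$, in which $\tau$ acts first, is a $D$-cycle: it runs through $1,3,\dots,2g+1$, then through $2,4,\dots,2g$, and then through the remaining integers in increasing order.
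So the covering has $n$ punctures and Euler characteristic $-D$, that is, it has type $(g,n)$.
It remains to compose it with the surface of Example \ref{example MIYAOKA SATO}.
\end{proof}

\section{Conformal types}\label{section CONFORMAL TYPES}

We now fix the compact Riemann surface.
Theorem \ref{theorem CONFORMAL} is a consequence of the following interpolation result.

\begin{proposition}\label{proposition INTERPOLATION}
Let $\Sigma\subset\C$ be a non-empty finite set.
There exists a rational function $\psi\neq0$, having a zero or a pole at every point of $\Sigma\cup\{\infty\}$, such that $\psi^2dt$ and $\psi^{-2}dt$ have no residues.
\end{proposition}
\begin{proof}
Let $k$ be the cardinality of $\Sigma$.
We identify $\PP^{d}$ with the space of non-zero polynomials of degree at most $d$ up to scalars.
Let $\overline{\mathcal{A}}_k$ be the closure of $\mathcal{A}_k$ in $\PP^{d_k}\times\PP^{d_{k-1}}$, which is the same in the Zariski and in the Euclidean topology.
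By Lemma \ref{lemma POLYNOMIALS}(ii), the image of $\overline{\mathcal{A}}_k$ in $\PP^{d_k}$ is a closed algebraic set of dimension at least $k$.
It therefore meets the intersection of the $k$ hyperplanes $\{P(s)=0\}$, where $s\in\Sigma$.

So there are non-zero polynomials $P,Q$, with $P$ vanishing on $\Sigma$, and there are pairs $(P_m,Q_m)\in\mathcal{A}_k$ and constants $\lambda_m,\mu_m\in\C^*$ such that $\lambda_mP_m\to P$ and $\mu_mQ_m\to Q$.
In particular $B(P,Q)=0$.
We set $\psi:=P/Q$.
On any circle avoiding the zeros of $PQ$, the functions $(\lambda_mP_m/\mu_mQ_m)^{\pm2}$ converge uniformly to $\psi^{\pm2}$.
By Lemma \ref{lemma POLYNOMIALS}(i), the forms $\psi^{\pm2}dt$ have no residues.

We have to exclude that a zero of $P$ is cancelled exactly by $Q$.
If $P$ and $Q$ vanished at $s$ to the same order $e\geq1$, the coefficient of $(t-s)^{2e-2}$ in $B(P,Q)$ would be a non-zero multiple of
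\begin{equation*}
2e(e-1)-2e^2=-2e.
\end{equation*}
This contradicts $B(P,Q)=0$, so $\psi$ has a zero or a pole at each $s\in\Sigma$.
As $\deg P\geq1$, the same computation with the leading coefficients gives $\deg P\neq\deg Q$.
Hence $\psi$ has a zero or a pole at $\infty$ as well.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem CONFORMAL}]
Let $h\colon C\longrightarrow\PP^1$ be any non-constant meromorphic function.
Choose a non-empty finite set $\Sigma\subset\C$ such that $\Sigma\cup\{\infty\}$ contains $h(F)$ and all the branch values of $h$.
Let $\psi$ be given by Proposition \ref{proposition INTERPOLATION}, and let $E_0\subset\PP^1$ be the set of its zeros and poles.
We put $z:=\psi^2$ and $\omega:=\psi^{-2}dt$, so that
\begin{equation*}
\Psi=\left(\psi^{-2}dt,\ dt,\ \psi^2dt\right).
\end{equation*}
This triple is holomorphic and nowhere zero outside $E_0$.
At a finite point of $E_0$ its first or third component has a pole, and at $\infty$ the second one does.
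So $(z,\omega)$ is a datum on $\PP^1\smallsetminus E_0$, and its period space is zero.
By Lemma \ref{lemma PERIODS} and Remark \ref{remark TWO VALUES}, there is an algebraic minimal surface $X_0\colon\PP^1\smallsetminus E_0\longrightarrow\R^3$ with vanishing flux which omits exactly $v_1$ and $v_2$.

The set $E:=h^{-1}(E_0)$ contains $F$, and $h$ restricts to an unramified covering $C\smallsetminus E\longrightarrow\PP^1\smallsetminus E_0$.
Thus $X:=X_0\circ h$ has the required properties.
When $v_1,v_2$ are the points $(0,0,\pm1)$, we can take
\begin{equation*}
X_0=\left(\mathrm{Re}\int\frac{\psi^{-2}-\psi^2}{2}\,dt,\ \ \mathrm{Re}\int\frac{i(\psi^{-2}+\psi^2)}{2}\,dt,\ \ \mathrm{Re}\,t\right),
\end{equation*}
and then the third coordinate of $X$ is $\mathrm{Re}\,h$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem ONE VALUE}]
Clearly (ii) implies (i).
Assume (i).
After a rotation, the stereographic Gauss map $G=\phi_3/(\phi_1-i\phi_2)$ has no poles on $M$.
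The induced line element is a constant multiple of $(1+|G|^2)\,|\phi_1-i\phi_2|$.
So the meromorphic form $\phi_1-i\phi_2$ has neither zeros nor poles on $M$, and (iii) holds.

Assume now (iii), and let $\omega$ be a meromorphic $1$-form on $C$ without zeros or poles on $M$.
Let $\mathcal{O}$ be the ring of regular functions on the affine curve $M$.
Every regular $1$-form on $M$ lies in $\mathcal{O}\,\omega$.
By the algebraic de Rham theorem, the classes $[f\omega]$ with $f\in\mathcal{O}$ fill up the finite dimensional space $H:=H^1(M,\C)$.

\begin{claim}\label{claim SQUARES}
If $U\subset\mathcal{O}$ is a vector subspace of finite codimension, the classes $[f^2\omega]$ with $f\in U$ span $H$.
\end{claim}
\begin{proof}[Proof of Claim \ref{claim SQUARES}]
Let $\lambda$ be a linear form on $H$ which vanishes on these classes.
By polarization, the bilinear form $(f_1,f_2)\longmapsto\lambda[f_1f_2\omega]$ on $\mathcal{O}$ vanishes on $U\times U$.
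Its radical then contains a subspace of finite codimension in $U$, and in particular a function $f\neq0$.
Let $\eta$ be a regular $1$-form on $M$.
By the Chinese remainder theorem, there is $u\in\mathcal{O}$ such that $\eta-du$ vanishes at each zero of $f$ in $M$ at least to the same order as $f$.
Then $\eta-du\in f\,\mathcal{O}\,\omega$, so $\lambda[\eta]=0$.
Hence $\lambda=0$.
\end{proof}

Let $r:=\dim H$ and $U_0:=\{f\in\mathcal{O}\,|\,[f\omega]=0\}$.
We choose functions $f_k\in U_{k-1}$ for $k=1,\dots,r$, and we set
\begin{equation*}
U_k:=\{f\in U_{k-1}\,|\,[ff_k\omega]=0\}.
\end{equation*}
All these subspaces have finite codimension in $\mathcal{O}$.
By Claim \ref{claim SQUARES}, the choices can be made so that $[f_1^2\omega],\dots,[f_r^2\omega]$ is a basis of $H$.

For each $p\in E$, the functions with a pole of order at most a given bound at $p$ form a subspace of infinite codimension in $\mathcal{O}$.
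This subspace meets $U_r$ in a proper subspace, and $U_r$ is not a finite union of proper subspaces.
So there is $f_0\in U_r$ with a pole at each $p\in E$, of order larger than those of $f_1,\dots,f_r$, and so large that $f_0^2\omega$ has a pole at $p$.

For $c_1,\dots,c_r\in\C$, the function $z:=f_0+\sum_k c_kf_k$ satisfies
\begin{equation*}
[z\omega]=0\qquad\textrm{and}\qquad[z^2\omega]=[f_0^2\omega]+\sum_{k=1}^r c_k^2\,[f_k^2\omega].
\end{equation*}
We can thus choose the $c_k$ so that $[z^2\omega]$ is the complex conjugate of $[\omega]$.
Then $(z,\omega)$ is a datum whose periods have the form $(w,0,\overline{w})$, and $\qq=|w|^2$ on them.
Since the poles of $z$ are exactly the points of $E$, we have $z(M)=\C$.
Assertion (ii) follows from Lemma \ref{lemma PERIODS}.
\end{proof}

\begin{remark}
Let $C$ have genus $g\geq2$.
A canonical divisor $\sum k_ip_i$ has some $k_i\neq0$, and its linear equivalence class is not constant as $p_i$ moves.
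So condition (iii) fails for a very general choice of $p_1,\dots,p_n\in C$.
For these ends, algebraic minimal surfaces exist by \cite{Pi}, but they all have surjective Gauss map.
In particular, the set $F$ in Theorem \ref{theorem CONFORMAL} must in general be enlarged.
\end{remark}

\begin{thebibliography}{KKM}

\bibitem[AM]{AM} M. Adler and J. Moser, \emph{On a class of polynomials connected with the Korteweg--de Vries equation}, Comm. Math. Phys. \textbf{61} (1978), 1--30.

\bibitem[AFL]{AFL} A. Alarc\'on, I. Fern\'andez and F. J. L\'opez, \emph{Complete minimal surfaces and harmonic functions}, Comment. Math. Helv. \textbf{87} (2012), 891--904.

\bibitem[BC]{BC} J. L. Burchnall and T. W. Chaundy, \emph{A set of differential equations which can be solved by polynomials}, Proc. London Math. Soc. (2) \textbf{30} (1930), 401--414.

\bibitem[FS]{FS} S. Fujimori and T. Shoda, \emph{Minimal surfaces with two ends which have the least total absolute curvature}, Pacific J. Math. \textbf{282} (2016), 107--144.

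\bibitem[Fu]{Fu} H. Fujimoto, \emph{On the number of exceptional values of the Gauss maps of minimal surfaces}, J. Math. Soc. Japan \textbf{40} (1988), 235--247.

\bibitem[GK]{GK} F. Gackstatter and R. Kunert, \emph{Konstruktion vollst\"andiger Minimalfl\"achen von endlicher Gesamtkr\"ummung}, Arch. Rational Mech. Anal. \textbf{65} (1977), 289--297.

\bibitem[Go]{Go} E. Goursat, \emph{Sur un mode de transformation des surfaces minima}, Acta Math. \textbf{11} (1887--88), 135--186.

\bibitem[KKM]{KKM} Y. Kawakami, R. Kobayashi and R. Miyaoka, \emph{The Gauss map of pseudo-algebraic minimal surfaces}, Forum Math. \textbf{20} (2008), 1055--1069.

\bibitem[KW]{KW} Y. Kawakami and M. Watanabe, \emph{The Gauss images of complete minimal surfaces of genus zero of finite total curvature}, arXiv:2309.06846.

\bibitem[KS]{KS} T. Klotz and L. Sario, \emph{Existence of complete minimal surfaces of arbitrary connectivity and genus}, Proc. Nat. Acad. Sci. U.S.A. \textbf{54} (1965), 42--44.

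\bibitem[Le]{Le} N. N. Lebedev, \emph{Special functions and their applications}, Dover, New York, 1972.

\bibitem[Ma]{Ma} J. Matsumoto, \emph{Complete minimal surfaces of finite total curvature on punctured spheres with totally ramified value number greater than $2$}, arXiv:2602.07551.

\bibitem[MPR]{MPR} W. H. Meeks III, J. P\'erez and A. Ros, \emph{Properly embedded minimal planar domains}, Ann. of Math. (2) \textbf{181} (2015), 473--546.

\bibitem[MS]{MS} R. Miyaoka and K. Sato, \emph{On complete minimal surfaces whose Gauss map misses two directions}, Arch. Math. (Basel) \textbf{63} (1994), 565--576.

\bibitem[Os1]{Os1} R. Osserman, \emph{Global properties of minimal surfaces in $E^3$ and $E^n$}, Ann. of Math. (2) \textbf{80} (1964), 340--364.

\bibitem[Os2]{Os2} R. Osserman, \emph{A survey of minimal surfaces}, second edition, Dover, New York, 1986.

\bibitem[Pi]{Pi} G. P. Pirola, \emph{Algebraic curves and non rigid minimal surfaces in the Euclidean space}, Pacific J. Math. \textbf{183} (1998), 333--357.

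\bibitem[TY]{TY} S. Takeshita and M. Yasumoto, \emph{Iterated minimal Darboux transformations}, arXiv:2611.06086.

\end{thebibliography}

\end{document}
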